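\documentclass{amsart}
\usepackage{fullpage}
\title{Limits of the elliptic Selberg bilinear form when $t$ depends on $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}

\begin{document}

\begin{abstract}
We study the limits as $p\to0$ of the bilinear form attached to the elliptic Selberg integral. The parameter $t$, the six other parameters and the individual variables may all scale with arbitrary real powers of $p$. We prove that a nondegenerate limit exists if and only if these exponents solve an explicit finite system of equations, and we characterize the limit. The system has solutions for every exponent of $t$. This extends the main theorem of van de Bult and Rains \cite{vdBR}, in which $t$ is fixed.
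\end{abstract}

\maketitle

The elliptic Selberg integral was conjectured by van Diejen and Spiridonov \cite{vDS} and proved by Rains \cite{Rtrafo}. Its integrand defines a bilinear form, for which the $BC_n$-symmetric functions of \cite{RBC,Rtrafo} are biorthogonal. Letting the nome $p$ tend to $0$ produces basic hypergeometric forms, which depend on how the other parameters move with $p$.

Van de Bult and Rains \cite[Theorem 4.7]{vdBR} found these limits for parameters $t_rp^{\alpha_r}$, with $\alpha$ in a certain polytope from which six smaller ones are removed. They keep $t$ fixed and give all variables the same scale. For some other rational $\alpha$ they obtain bilateral series, along geometric sequences of values of $p$. Van de Bult \cite{vdB} carried out that second kind of analysis systematically for the univariate integral. Both \cite{vdBR} and \cite{vdBRmult} leave open what happens when $t$ depends on $p$, and we know of no later classification of this case.

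Here we replace $t$, $t_r$, $z_i$ by $p^\tau t$, $p^{\alpha_r}t_r$, $p^{\zeta_i}z_i$, with no restriction on the real exponents except the balancing condition. Theorem \ref{thmmain} determines exactly which $(\tau,\alpha,\zeta)$ give a nondegenerate limit, and identifies the limit as the unique solution of a finite linear system. For $\tau=0$ we treat every real $\alpha$, with $p\to0$ continuously. For $\tau\neq0$ new phenomena appear: the variables can separate into different scales, and the scales need not be unique.

We use no estimates of integrals. We start from the relations given by Aomoto's method \cite{Ao}, whose degree one case for this integral is in Ito and Noumi \cite{IN1,IN2}. The key observation is that at $q=1$ these relations generate the ideal of a single point of $\mathbb P^n$. A determinant in degree one then controls the limit in all degrees. Expanding such integrals around a critical point as $q\to1$ is familiar from the Bethe ansatz \cite{TV}, and the function $b$ below already governs the hyperbolic limits in \cite{Rlim}.

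Two things are not done here. We give a density for every nondegenerate limit, but we do not construct a convergent contour or lattice for it in every case, as \cite{vdBR} does on its polytope. For degenerate limits we give only a sufficient condition.

Section \ref{secnot} fixes notation and Section \ref{secdiff} derives the difference equations. Section \ref{secex} proves existence of limits, and Section \ref{secnd} classifies the nondegenerate ones. Section \ref{secmeas} contains measures and examples. The most technical step of the classification is in Appendix \ref{app}.

\section{Notation}\label{secnot}

\subsection{$q$-symbols}
We write $(x;q)=\prod_{j\ge0}(1-xq^j)$, $\theta(x;q)=(x;q)(q/x;q)$ and $\theta(x)=\theta(x;p)$. The elliptic gamma function $\Gamma(x)=\Gamma(x;p,q)$ satisfies
\[
\Gamma(qx)=\theta(x)\Gamma(x),\qquad \Gamma(x)\Gamma(q/x)=1/\theta(x;q).
\]
Several arguments, or signs $\pm$, in one of these functions indicate a product. A \emph{theta product} is a monomial times a product of integer powers of $\theta$'s of monomials. The operator $T_i$ multiplies $z_i$ by $q$, we put $D_i=z_i\partial/\partial z_i$, and $z_{\hat\imath}$ is $z=(z_1,\dots,z_n)$ with $z_i$ omitted. The indices $r,s$ of parameters run from $0$ to $5$.

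\subsection{The bilinear form}
Let $V_M=V_M^{(n)}$ be the space of holomorphic functions on $(\mathbb C^*)^n$ that are invariant under permutations and inversions and satisfy $F(pz_1,z_2,\dots)=(pz_1^2)^{-M}F(z)$. Put
\[
\phi_0(z)=\sum_{k\in\mathbb Z}p^{k^2}z^{2k},\qquad \phi_1(z)=\sum_{k\in\mathbb Z}p^{k^2+k}z^{2k+1},\qquad X=\phi_1/\phi_0,\qquad X_i=X(z_i).
\]
Then $V_M$ consists of the products of $\prod_i\phi_0(z_i)^M$ with symmetric polynomials of degree at most $M$ in each $X_i$. Let $e_0,\dots,e_n\in V_1$ and $m_\nu\in V_M$ correspond to the elementary and monomial symmetric polynomials. Thus $\bigoplus_MV_M$ is the polynomial ring in the $e_k$. We put $F_y=\prod_i\theta(yz_i^{\pm1})\in V_1$, and note that
\begin{equation}\label{eqadd}
\theta(yz^{\pm1})=\epsilon\,y\,\phi_0(y)\phi_0(z)\,(X(y)-X(z)),
\end{equation}
where $\epsilon=1+O(p)$ depends only on $p$.

Assume $t^{2n-2}\prod_rt_r=pq$. A vector $a$ with $a_r=q^{k_r}t_r$, $k_r\in\mathbb Z$ and $\sum k_r=-M$ is said to have \emph{level} $M$. For such $a$ and $F\in V_M$ define
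\[
L_a(F)=\frac1S\int F\,\Delta_a\prod_i\frac{dz_i}{2\pi \mathrm{i}z_i},\qquad
\Delta_a=\prod_{i<j}\frac{\Gamma(tz_i^{\pm1}z_j^{\pm1})}{\Gamma(z_i^{\pm1}z_j^{\pm1})}\prod_i\frac{\prod_r\Gamma(a_rz_i^{\pm1})}{\Gamma(z_i^{\pm2})}.
\]
The integral is over the unit torus when $|t|,|a_r|<1$, and is continued meromorphically \cite[Section 10]{Rtrafo}. The constant $S$ is the value of the integral for $a_r=t_r$ and $F=1$. By \cite[Theorem 6.1]{Rtrafo},
\begin{equation}\label{eqS}
S=\frac{2^nn!}{(p;p)^n(q;q)^n}\prod_{j=1}^n\frac{\Gamma(t^j)}{\Gamma(t)}\prod_{r<s}\Gamma(t^{j-1}t_rt_s).
\end{equation}
Let $\cA_m(u)$ be the space of functions $f=\hat f/\prod_{l=1}^mF_{q^{-l}u}$ with $\hat f\in V_m$. The bilinear form of \cite{vdBR} is
\[
\langle f,g\rangle=L_a(\hat f\hat g),\qquad f\in\cA_m(t_4),\quad g\in\cA_{m'}(t_5),\quad a=(t_0,t_1,t_2,t_3,q^{-m}t_4,q^{-m'}t_5).
\]
Lemma \ref{lemrec} will express it rationally in theta functions, so it is also defined for $|t|\geq1$.

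\subsection{Power series in $p$}
Fix $\zeta\in\mathbb R^n$ and real $\tau,\alpha_r$ with
\[
2(n-1)\tau+\sum_r\alpha_r=1 .
\]
From now on we substitute $p^\tau t$, $p^{\alpha_r}t_r$, $p^{\zeta_i}z_i$ for $t$, $t_r$, $z_i$, without changing the letters. Inside leading coefficients the letters denote the $p$-independent quantities, which are generic subject to $t^{2n-2}\prod t_r=q$.

Scalars are series $\sum c_\gamma p^\gamma$ with real exponents tending to $+\infty$ and $c_\gamma\in\mathbb C(q^{1/2},t,t_0,\dots,t_4)$. Functions of $z$ are expanded in the same way. As in \cite{vdBR}, $\val$ is the lowest exponent and $\lc$ is its coefficient. If $\val x\ge0$, then $\bar x$ is the coefficient of $p^0$. For convergent series, such as those built from theta functions, $\bar x$ is the actual limit as $p\to0$. With $b(\gamma)=\frac12\{\gamma\}(1-\{\gamma\})$, which is even and $1$-periodic, we have
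\begin{equation}\label{eqval}
\val\theta(p^\gamma x)=-b(\gamma)-\tbinom\gamma2,\qquad \lc\theta(p^\gamma x)=(-x)^{-\lfloor\gamma\rfloor}(1-x)^{1_{\gamma\in\mathbb Z}}.
\end{equation}

Let $\cK$ be the ring of series whose coefficients are regular at $q^{1/2}=1$, and let $\cO\subset\cK$ be given by $\val\ge0$. The ring $\cO$ is local: an element $x$ is a unit when $\bar x$ is nonzero at $q=1$. We also write $q=e^{2\hbar}$ and expand in $\hbar$, holding $t,t_0,\dots,t_4$ fixed.

By symmetry and periodicity we may assume $\frac12\ge\zeta_1\ge\dots\ge\zeta_n\ge0$. A \emph{block} is a maximal set $B$ of indices with a common value $\zeta_B$. We have $\val\phi_0(z_i)=0$ and $\val X_i=-\zeta_i$. Moreover $\lc X_i$ equals $z_i+z_i^{-1}$, $z_i^{-1}$ or $(z_i+z_i^{-1})^{-1}$ according as $\zeta_i=0$, $0<\zeta_i<\frac12$ or $\zeta_i=\frac12$. Also $\lc\phi_0(z_i)=1$ for $\zeta_i<\frac12$.

Hence $\val e_k=-\zeta_1-\dots-\zeta_k$. The quotients $\lc e_k/\lc e_0$, $k\geq1$, generate the field of block-symmetric functions of the $\lc X_i$, so they are algebraically independent. It follows that the $\cO$-module $V_M^\circ$ of elements of valuation $\ge0$ is free on the monomials in the $p^{-\val e_k}e_k$. Writing $\bar V_M$ for the space of leading coefficients of $V_M$, the ring $\bigoplus_M\bar V_M$ is again a polynomial ring in $n+1$ variables.

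\begin{definition}
The form \emph{has a limit at $\zeta$} if $\val\langle f,g\rangle\ge\val f+\val g$ for all $m,m'$ and all $f\in\cA_m(t_4)$, $g\in\cA_{m'}(t_5)$. In that case $\lim_{p\to0}p^{-\val f-\val g}\langle f,g\rangle$ is a bilinear form in $\lc f$ and $\lc g$. The limit is \emph{nondegenerate} if this form is nondegenerate on $\lc\cA_m(t_4)\times\lc\cA_m(t_5)$ for every $m$.
\end{definition}

\subsection{Functions of the exponents}
Signs $\pm$ inside $b$ indicate a sum. Put $u_j=(j-1)\tau$. For $\sigma\in\{+1,-1\}$, and with $i,j,k$ running from $1$ to $n$, define
\begin{align*}
\gamma_i^\sigma&=\sum_rb(\alpha_r+\sigma\zeta_i)-b(2\zeta_i)+\sum_{j\ne i}\big[b(\tau+\sigma\zeta_i\pm\zeta_j)-b(\zeta_i\pm\zeta_j)\big],\\
\beta_k&=\max_{i,\sigma}\big[\gamma_i^\sigma-b(\zeta_i\pm\zeta_k)\big],\qquad
\varepsilon=\sum_k\big[\beta_k+b(2\zeta_k)-\tfrac12(\gamma_k^++\gamma_k^-)\big],\\
\lambda&=\sum_j\big[b(j\tau)-b(\tau)\big]-\sum_k\beta_k,\\
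A_r&=\sum_ib(\alpha_r\pm\zeta_i)-\sum_j\sum_{s\ne r}b(u_j+\alpha_r+\alpha_s),\\
A_\tau&=\sum_{i<j}b(\tau\pm\zeta_i\pm\zeta_j)-\sum_j\Big[jb(j\tau)-b(\tau)+(j-1)\sum_{r<s}b(u_j+\alpha_r+\alpha_s)\Big].
\end{align*}
These are unchanged by permutations, sign changes and integer shifts of the $\zeta_i$. Clearly $\varepsilon\ge0$, with equality exactly when each maximum $\beta_k$ is attained at $i=k$ for both signs. We will use
\begin{equation}\label{eqmax}
b(x\pm y)=\max(x,y)-x^2-y^2\qquad(0\le x,y\le\tfrac12).
\end{equation}

The terms $\binom\gamma2$ in \eqref{eqval} will cancel by the following two identities. Put $\kappa=\sum_r\binom{\alpha_r}2+2(n-1)\binom\tau2$ and $\kappa'=\sum_j[\binom{j\tau}2-\binom\tau2]$. Expanding, summing the powers of $j$ and using the balancing condition gives
\begin{align}
\sum_j\sum_{s\ne r}\tbinom{u_j+\alpha_r+\alpha_s}2&=2n\tbinom{\alpha_r}2+n\kappa-\kappa',\label{eqq1}\\
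\sum_j\Big[j\tbinom{j\tau}2-\tbinom\tau2+(j-1)\sum_{r<s}\tbinom{u_j+\alpha_r+\alpha_s}2\Big]&=2n(n-1)\tbinom\tau2+(2n-2)(n\kappa-\kappa').\label{eqq2}
\end{align}

\section{Difference equations}\label{secdiff}
For $a$ of level $M\ge1$ put
\[
c_i^+=\frac{\prod_r\theta(a_rz_i)}{z_i\,\theta(z_i^2)}\prod_{j\ne i}\frac{\theta(tz_iz_j^{\pm1})}{\theta(z_iz_j^{\pm1})},\qquad c_i^-=c_i^+\big|_{z_i\to1/z_i}.
\]
For $\Phi\in V_{M-1}^{(1)}\otimes V_M^{(n-1)}$ define
\[
\nabla\Phi=\sum_{i,\sigma}c_i^\sigma\,\Phi(q^{\sigma/2}z_i;z_{\hat\imath}).
\]
We mostly need the special case
\[
\nabla(G,F)=\sum_{i,\sigma}c_i^\sigma\,G(z_{\hat\imath})\,T_i^{\sigma/2}F,\qquad G\in V_1^{(n-1)},\quad F\in V_{M-1}.
\]

\begin{lemma}\label{lemnabla}
We have $\nabla\Phi\in V_M$ and $L_a(\nabla\Phi)=0$.
\end{lemma}
\begin{proof}
Each term has the quasi-periodicity of $V_M$, because $t^{2n-2}\prod a_r=pq^{1-M}$. The sum is symmetric and has at most simple poles, all along reflection hyperplanes, so it is holomorphic.

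For the second claim we may assume $|t|,|a_r|<1$. With $w=q^{1/2}z_i$, the product $\Delta_ac_i^+$ is a factor independent of $w$ times
\[
w^{-1}\theta(w^2;q)\prod_r\Gamma(q^{1/2}a_rw^{\pm1})\prod_{j\ne i}\Gamma(q^{1/2}tw^{\pm1}z_j^{\pm1})\,\theta(q^{1/2}wz_j^{\pm1};q).
\]
This has no poles in $|q|^{1/2}\le|w|\le1$ and changes sign under $w\to1/w$. Moving the contour to $|w|=1$ shows that the term $(i,+)$ integrates to $0$. The term $(i,-)$ follows by inverting $z_i$.
\end{proof}

At $q=1$ we have
\begin{equation}\label{eqchi}
\nabla(G,F)=\chi_GF,\qquad \chi_G=\sum_i(c_i^++c_i^-)\,G(z_{\hat\imath})\in V_1 .
\end{equation}

\begin{lemma}\label{lemrec}
The functional $L_a$ takes values in $\cK$ on the $\cK$-span of the monomials in the $e_k$. Moreover, for each $r$, the determinant of $F_{t_r},\chi_{e_0},\dots,\chi_{e_{n-1}}$ in the basis $e_0,\dots,e_n$ is $\pm1+O(p)$ times
\begin{equation}\label{eqdet}
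\prod_{j=1}^n\frac{\theta(t^j)}{\theta(t)}\prod_{s\ne r}\theta(t^{j-1}t_rt_s).
\end{equation}
\end{lemma}
\begin{proof}
Put $y_j=t^ja_r$, and let $\rho_j$ be the substitution $(z_1,\dots,z_j)=(y_0,\dots,y_{j-1})$. Take $y=y_{j-1}$ and $G=F_y^{(n-1)}$. In $\rho_j\nabla(G,H)$ the terms with $i\ne j$ vanish because $G$ does, and $\rho_jc_j^-=0$. Hence
\begin{equation}\label{eqtri}
\rho_j\nabla(G,H)=k_j\;\rho_j\big(F_{y_j}\,T_j^{1/2}H\big),\qquad k_j=\frac{\prod_s\theta(a_sy)}{y\,\theta(t,y^2,ty^2)}.
\end{equation}
Let $F\in V_M$, and suppose that $j=n$ or $\rho_{j+1}F=0$. Then $\rho_jF$ is divisible by $\rho_jF_{y_j}$. The map $H\mapsto\rho_jT_j^{1/2}H$ is onto $V_{M-1}^{(n-j)}$, so by subtracting some $\nabla(G,H)$ we can make $\rho_jF=0$. Descending to $j=1$ we reach $F=F_{a_r}F'$. Now $L_a(F_{a_r}F')=L_{a'}(F')$, where $a'_r=qa_r$ and $a'$ has level $M-1$. We have divided only by units of $\cK$. At level $0$ the value $L_a(1)$ is a theta product by \eqref{eqS}, and is a unit of $\cK$. This proves the first claim.

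For $M=1$ the kernel of $\rho_j$ is spanned by $F_{y_0},\dots,F_{y_{j-1}}$. So \eqref{eqtri} says that $\chi_G$ is $k_jF_{y_j}$ plus a combination of these. By \eqref{eqadd}, the determinant of $F_{y_0},\dots,F_{y_n}$ and that of $F^{(n-1)}_{y_0},\dots,F^{(n-1)}_{y_{n-1}}$ are Vandermonde determinants. Up to sign and a power of $\epsilon$, their quotient is $\prod_{j<n}y_j\theta(y_ny_j^{\pm1})$. Multiply by $\prod_jk_j$. The factors $\theta(t^la_r^2)$ cancel, and \eqref{eqdet} remains.
\end{proof}

In particular the $\chi_G$ have a single common zero $Q\in\mathbb P^n$. By \eqref{eqchi}, the image of $\nabla$ has codimension one at $q=1$. It therefore has codimension one for generic $q$, and determines $L_a$ up to a scalar.

We note one consequence. Substitute $z_i\to p^{1/2}z_i$ for all $i$, and multiply three of the $t_r$ by $p^{1/2}$ and the other three by $p^{-1/2}$. Using $\theta(px)=-\theta(x)/x$, one sees that this preserves the image of $\nabla$, once $F\in V_M$ is multiplied by $\prod z_i^M$. Hence it preserves the form. This \emph{half shift} replaces $\zeta_i$ by $\frac12-\zeta_i$ and leaves $\varepsilon,\lambda,A_r,A_\tau$ unchanged.

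\section{Existence of limits}\label{secex}
Define $G_k=p^{\kappa+\beta_k-\zeta_k^2-\val e_k}\,e_{k-1}^{(n-1)}$ for $1\le k\le n$.

\begin{lemma}\label{lemval}
We have
\begin{equation}\label{eqterm}
\val\big(c_i^\sigma G_k(z_{\hat\imath})\big)=\beta_k-\gamma_i^\sigma+b(\zeta_i\pm\zeta_k)\ge0 .
\end{equation}
The determinant of $p^{-\val F_{t_r}}F_{t_r},\chi_{G_1},\dots,\chi_{G_n}$ in a basis of $V_1^\circ$ has valuation $A_r-\lambda$. In particular $A_r\geq\lambda$.
\end{lemma}
\begin{proof}
From \eqref{eqval} and the balancing condition, $\val c_i^\sigma=-\kappa-\zeta_i^2-\gamma_i^\sigma$. Also
\[
\val e_{k-1}(z_{\hat\imath})=\val e_k+\max(\zeta_i,\zeta_k).
\]
Together with \eqref{eqmax} these give \eqref{eqterm}. Next,
\[
\val F_{t_r}=-\sum_ib(\alpha_r\pm\zeta_i)-2n\tbinom{\alpha_r}2-\sum_i\zeta_i^2 .
\]
The determinant has the valuation of \eqref{eqdet}, minus $\val F_{t_r}$, plus $\sum_k(\kappa+\beta_k-\zeta_k^2)$. By \eqref{eqq1} this is $A_r-\lambda$. It is nonnegative because all $n+1$ vectors lie in $V_1^\circ$.
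\end{proof}

\begin{proposition}\label{propex}
If $A_4=A_5=\lambda$, then the form has a limit at $\zeta$. More precisely, let $f\in\cA_m(t_4)$, $g\in\cA_{m'}(t_5)$ and $M=m+m'\geq1$. The elements
\begin{equation}\label{eqrel}
\overline{\nabla(G_k,F)},\qquad 1\le k\le n,\quad F\in V_{M-1}^\circ,
\end{equation}
span a hyperplane in $\bar V_M$. If $\Lambda$ is a nonzero functional vanishing on them, then
\begin{equation}\label{eqlim}
\lim_{p\to0}p^{-\val f-\val g}\langle f,g\rangle=\frac{\Lambda(\lc\hat f\,\lc\hat g)}{\Lambda(\lc H)},\qquad H=\prod_{l=1}^mF_{q^{-l}t_4}\prod_{l=1}^{m'}F_{q^{-l}t_5}.
\end{equation}
\end{proposition}
\begin{proof}
The shifts $T_i^{\sigma/2}$ preserve valuations, so $\nabla(G_k,F)\in V_M^\circ$ by \eqref{eqterm}. Reduce modulo the maximal ideal of $\cO$, that is, let $p\to0$ and then $q\to1$. The elements $\nabla(G_k,F)$ become $\bar\chi_{G_k}\bar F$.

By Lemma \ref{lemval}, the $\bar\chi_{G_k}$ are $n$ independent linear forms, and neither $\lc F_{t_4}$ nor $\lc F_{t_5}$ vanishes at their common zero. So the $\bar\chi_{G_k}\bar F$ and the reduction of $p^{-\val H}H$ span all forms of degree $M$. By Nakayama's lemma, $V_M^\circ$ is generated by the $\nabla(G_k,F)$ and $p^{-\val H}H$.

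Now $L_a$ kills the former, and $L_a(H)=\langle1,1\rangle=1$. Thus $p^{\val H}L_a$ maps $V_M^\circ$ into $\cO$. Its reduction kills \eqref{eqrel} and equals $1$ on $\lc H$. Since $\val f+\val g=\val(\hat f\hat g)-\val H$, all the assertions follow.
\end{proof}

\section{Nondegenerate limits}\label{secnd}
In the lemmas of this section we assume that the form has a limit at $\zeta$.

Put $E=p^{-\val F_{t_4}}F_{t_4}$. For $a$ of level $M$ let
\[
E_a=p^{-M\val F_{t_4}}\prod_{l=0}^{M-1}F_{q^la_4},\qquad \hat L_a=L_a/L_a(E_a).
\]
At $q=1$ we have $E_a=E^M$, and $L_a(E_a)$ is a theta product by \eqref{eqS}.

Our assumption, applied with $g=1$, says that $\hat L_a(V_M^\circ)\subset\cO$ when only $t_4$ is shifted. Multiplying $t$ and the $t_r$ by powers of $q$, subject to balancing, is an automorphism that preserves valuations. So the inclusion holds for every $a$, and also with $qt$ in place of $t$. Let $\bar L$ be the reduction of $\hat L_a$. The limit form is a nonzero multiple of $\bar L(\lc\hat f\lc\hat g)$.

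At $q=1$, $\hat L_a$ is evaluation at $Q$, normalized by $E(Q)=1$. Choose a $q$-independent basis $E,\ell_1,\dots,\ell_n$ of $V_1^\circ$ with $\ell_j(Q)=0$. We use $x_j=\ell_j/E$ as affine coordinates, so that $Q$ is the origin. Define, at $q=1$, the vector field
\[
v_G=E^{-1}\sum_i(c_i^+-c_i^-)\,G(z_{\hat\imath})\,D_i .
\]
For a symmetric matrix $C$, let $\mathbb E$ be the Gaussian functional on polynomials in $\xi_1,\dots,\xi_n$, defined by $\mathbb E[1]=1$ and $\mathbb E[\xi_j\phi]=\sum_kC_{jk}\mathbb E[\partial_k\phi]$. We regard $C$ as a bilinear form on linear functions.

\begin{lemma}\label{lemgauss}
The $v_G(x_j)$ are polynomials in $x$. The equations
\begin{equation}\label{eqC}
C(\chi_G/E,\,x_j)=-v_G(x_j)\big|_{x=0}
\end{equation}
define a symmetric matrix with entries of valuation $\geq 0$. For every $a$ of level $M$ and every polynomial $\phi$ of degree at most $M$,
\begin{equation}\label{eqgauss}
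\hat L_a\big(E^M\phi(\hbar^{-1/2}x)\big)=\mathbb E[\phi]+O(\hbar^{1/2}).
\end{equation}
The same holds for $\bar L$ with $\bar C$. If $\bar C$ is nonsingular, the limit is nondegenerate.
\end{lemma}
\begin{proof}
Expand the operator $\phi\mapsto E^{-M}\nabla(G,E^{M-1}\phi)$ in powers of $\hbar$. The coefficient of $\hbar^j$ is a differential operator of order at most $j$. It sends polynomials of degree less than $M$ to polynomials. Applying it to monomials of increasing degree shows that its coefficients of the derivatives of order less than $M$ are polynomials.

The coefficient of $\hbar^0$ is $\chi_G/E$, and that of $\hbar^1$ is $v_G$ plus a function. Substitute $x=\hbar^{1/2}\xi$. The operator becomes
\[
\hbar^{1/2}\Big((\chi_G/E)(\xi)+\sum_jv_G(x_j)|_{x=0}\,\partial_j\Big)+O(\hbar).
\]
The left side of \eqref{eqgauss} vanishes on the image of this operator, and equals $1+O(\hbar)$ on $\phi=1$. The $\chi_G/E$ span the linear functions. So these conditions contain a square linear system which at $\hbar=0$ is the triangular recursion defining $\mathbb E$. This proves \eqref{eqgauss}.

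Taking $\phi=\xi_j\xi_k$ shows that $C$ is symmetric. The Taylor coefficients in $\hbar$ of an element of $\cO$ have valuation $\ge0$, so the same is true of $C$, and \eqref{eqgauss} can be reduced.

Finally let $M=2m$. In the basis given by the monomials in $\xi$ of degree at most $m$, the Gram matrix of $\bar L$ tends to a Gaussian moment matrix as $\hbar\to0$. If $\bar C$ is nonsingular, a linear change of variables makes $\bar C$ the identity, and the moment matrix is then positive definite.
\end{proof}

Put $W=\prod_{i<j}\theta(tz_i^{\pm1}z_j^{\pm1})\in V_{2n-2}$.

\begin{lemma}\label{lemtight}
We have
\[
\val F_{t_r}(Q)-\val F_{t_r}=A_r-A_4,\qquad \val W(Q)-\val W=A_\tau-(2n-2)A_4 .
\]
These numbers are nonnegative, and they vanish if $\bar C$ is nonsingular.
\end{lemma}
\begin{proof}
Multiplying the integrand by $F_{a_r}$ or by $W$ replaces $a_r$ by $qa_r$, or $t$ by $qt$. So by \eqref{eqS}, at $q=1$,
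\[
F_{t_r}(Q)=\omega\prod_j\prod_{s\ne r}\theta(t^{j-1}t_rt_s),\qquad
W(Q)=\omega^{2n-2}\prod_j\frac{\theta(t^j)^j}{\theta(t)}\prod_{r<s}\theta(t^{j-1}t_rt_s)^{j-1},
\]
where $\omega$ is fixed by $E(Q)=1$. The two formulas follow from \eqref{eqval}, \eqref{eqq1} and \eqref{eqq2}. They are nonnegative because evaluation at $Q$ maps $V_M^\circ$ into $\cO$.

Let $H$ be $F_{a_r}$ or $W$, scaled to have valuation $0$. Then $\hat L_a(HF)=h\,\hat L'(F)$, where $\hat L'$ is the normalized functional with shifted parameters. The scalar $h$ is a power of $p$ times a theta product, none of whose factors vanishes at $q=1$, and there $h=H(Q)$. Hence $\val h=\val H(Q)$. If this is positive, then $\bar L$ kills all multiples of $\bar H$. For large even $M$ this contradicts the nondegeneracy given by Lemma \ref{lemgauss}.
\end{proof}

\begin{lemma}\label{lemhess}
We have $\det C\neq0$ and
\begin{equation}\label{eqmaster}
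\val\det C=\varepsilon+\frac12\sum_r(A_r-A_4)+\big(A_\tau-(2n-2)A_4\big)-(A_4-\lambda).
\end{equation}
\end{lemma}
\begin{proof}
Let $\Pi=\det(v_{G_k}(x_j))$. By \eqref{eqC} and Lemma \ref{lemval}, $\val\det C=\val\Pi(Q)-(A_4-\lambda)$. We can factor
\[
\Pi=E^{-n}\prod_i(c_i^+-c_i^-)\cdot\det\big(G_k(z_{\hat\imath})\big)\cdot\det(D_ix_j).
\]
Both determinants reduce to Vandermonde determinants in the $X_i$. By \eqref{eqadd} and its derivative at $y=z$, their product is
\[
c\,E^{-n-1}\prod_iw_i,\qquad w_i=z_i^{-n}\theta(z_i^2)\prod_{j\ne i}\theta(z_iz_j^{\pm1}),
\]
for a nonzero scalar $c$. Thus $\Pi=cE^{-2n-1}\prod_i(N_i^+-N_i^-)$, where
\[
N_i^\sigma=w_ic_i^\sigma=\sigma z_i^{-\sigma(n+1)}\prod_r\theta(t_rz_i^\sigma)\prod_{j\ne i}\theta(tz_i^\sigma z_j^{\pm1}).
\]
Taking $G=F_y^{(n-1)}$ and then $y=z_i$ gives $N_i^++N_i^-=z_i^{-n}\theta(z_i^2)\chi_G$, which vanishes at $Q$. Therefore $\Pi(Q)^2=(-4)^n\Pi_0(Q)$, where
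\[
\Pi_0=c^2E^{-4n-2}\prod_iN_i^+N_i^-=\pm c^2E^{-4n-2}\,W^2\prod_rF_{t_r}.
\]

It remains to find the valuation of $\Pi_0$ as a function of $z$. The Jacobian $\det(D_ix_j)$ has valuation $0$, since the $\bar x_j$ are algebraically independent. The determinant $\det(G_k(z_{\hat\imath}))$ has the valuation of its diagonal term. So \eqref{eqterm} gives $\val\Pi_0=2\varepsilon$. Lemma \ref{lemtight} now gives \eqref{eqmaster}.
\end{proof}

\begin{lemma}\label{lemgram}
If the limit is nondegenerate on $\lc\cA_1(t_4)\times\lc\cA_1(t_5)$, then $\bar C$ is nonsingular.
\end{lemma}
\begin{proof}
We need the following facts from \cite{RBC} and \cite[Theorems 8.4 and 8.10]{Rtrafo}; see also \cite[Sections 2 and 3]{vdBRmult}. The biorthogonal functions indexed by the columns $1^k$, $0\le k\le n$, form bases of $\cA_1(t_4)$ and $\cA_1(t_5)$, and their Gram matrix is diagonal. They are triangular combinations of the interpolation functions $R^*_{1^k}$. The matrix of values of the $R^*_{1^k}$ at the points
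\[
z^{(l)}=(qt_0t^{n-1},\dots,qt_0t^{n-l},\,t_0t^{n-l-1},\dots,t_0),\qquad 0\le l\le n,
\]
is triangular. The diagonal entries of all three matrices are theta products.

The coefficient matrix of the polynomials $\prod_{i\le l}(x-y_i')\prod_{i>l}(x-y_i)$, $0\le l\le n$, has determinant $\pm\prod_{i\le j}(y_j-y_i')$; to see this, evaluate at $x=y_n$ and use induction. So by \eqref{eqadd}, $\det(e_k(z^{(l)}))$ is also a theta product, up to a power of $\epsilon$.

Hence the Gram determinant of $\hat L_a$ in the basis $E,\ell_1,\dots,\ell_n$ is a theta product times a $q$-independent scalar. By hypothesis its valuation is $0$. The lowest nonzero Taylor coefficient in $\hbar$ of a theta product has the same valuation as the product itself. Indeed, this is clear for each factor, including the factors $\theta(p^iq^j)$ that vanish at $\hbar=0$. By \eqref{eqgauss} and Lemma \ref{lemhess}, the lowest coefficient of the Gram determinant is $\det C$. Thus $\val\det C=0$.
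\end{proof}

\begin{lemma}\label{lemeps}
If $\bar C$ is nonsingular, then $\varepsilon=0$.
\end{lemma}
This is proved in Appendix \ref{app}. We can now give the main result.

\begin{theorem}\label{thmmain}
Let $\tau\in\mathbb R$, $\alpha\in\mathbb R^6$ and $\zeta\in\mathbb R^n$ satisfy $2(n-1)\tau+\sum_r\alpha_r=1$. The following are equivalent.
\begin{enumerate}
\item The form has a nondegenerate limit at $\zeta$.
\item The form has a limit at $\zeta$, which is nondegenerate on $\lc\cA_1(t_4)\times\lc\cA_1(t_5)$.
\item We have
\begin{equation}\label{eqcrit}
\varepsilon=0,\qquad A_0=A_1=\dots=A_5=\lambda,\qquad A_\tau=(2n-2)\lambda .
\end{equation}
\end{enumerate}
In this case the limit is given by \eqref{eqlim}, where $\Lambda$ is the functional, unique up to a scalar, that vanishes on \eqref{eqrel}.
\end{theorem}
\begin{proof}
Assume (3). The limit exists and is given by \eqref{eqlim}, by Proposition \ref{propex}. Equation \eqref{eqmaster} gives $\val\det C=0$, so (1) holds by Lemma \ref{lemgauss}. Clearly (1) implies (2).

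Assume (2). Then $\bar C$ is nonsingular by Lemma \ref{lemgram}. Lemmas \ref{lemtight} and \ref{lemeps} give $A_r=A_4$, $A_\tau=(2n-2)A_4$ and $\varepsilon=0$. Finally \eqref{eqmaster} gives $A_4=\lambda$.
\end{proof}

\section{Measures and examples}\label{secmeas}
Theorem \ref{thmmain} shows that a measure represents the limit as soon as it annihilates \eqref{eqrel} and has nonzero mass. No interchange of a limit with an integral has to be justified.

A suitable density always exists. In $\Delta_a$, replace each $\Gamma(p^\gamma x)$ by $\theta(x;q)^{\lfloor\gamma\rfloor}(x;q)^{-1_{\gamma\in\mathbb Z}}$, and call the result $\Delta^0_a$. By \eqref{eqval}, $T_i\Delta_a^0/\Delta_a^0$ is the leading coefficient of $T_i\Delta_a/\Delta_a=-c_i^+/T_ic_i^-$. Under \eqref{eqcrit} we have $\val c_i^+=\val c_i^-$. So $\Delta^0_a$ times an element of \eqref{eqrel} has the form $\sum_i(T_i^{1/2}-T_i^{-1/2})h_i$. The same is true after multiplying $\Delta_a^0$ by a $q$-periodic function. Any convergent contour integral or lattice sum with nonzero mass, for which these differences contribute nothing, therefore computes the limit.

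\subsection{Fixed $t$}
\begin{corollary}\label{corfixed}
Let $\tau=0$, and let $\alpha\in\mathbb R^6$ be arbitrary with $\sum\alpha_r=1$. There is a $\zeta_0$ such that, at $\zeta=(\zeta_0,\dots,\zeta_0)$, one of the following holds.
\begin{enumerate}
\item The form has a nondegenerate limit.
\item We have $A_r>\lambda$ for exactly one $r$, and we may take $\zeta_0=\alpha_r$. If $r\le3$, the limit exists and is the value of $\lc f\,\lc g$ at $(t_r,tt_r,\dots,t^{n-1}t_r)$.
\end{enumerate}
\end{corollary}
\begin{proof}
For such $\zeta$ the quantities $\gamma_i^\sigma$, $\varepsilon/n$, $\lambda/n$ and $A_r/n$ do not depend on $n$. If $\varepsilon=0$, then
\[
A_\tau=\tbinom n2\Big(2b(2\zeta_0)-\sum_{r<s}b(\alpha_r+\alpha_s)\Big)=\frac{n-1}2\Big(\lambda+\frac12\sum_rA_r\Big).
\]
So the last equation of \eqref{eqcrit} follows from the others, and we can choose $\zeta_0$ using $n=1$.

Write $\chi=c^++c^-=\mu_0\phi_0+\mu_1\phi_1$ at $q=1$. Let $\zeta_0$ be the point of $[0,\frac12]$ nearest to $\val\mu_1-\val\mu_0$. Then $\lc\chi$ is not a monomial in $z$.

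We claim that the leading terms of $c^+$ and $c^-$ do not cancel. Suppose they do. Then $h=-c^+/c^-=z^{-4}\prod_r\theta(t_rz)/\theta(t_r/z)$ tends to $1$. By \eqref{eqval}, no $\alpha_r\pm\zeta_0$ is an integer, and $\lfloor\alpha_r+\zeta_0\rfloor-\lfloor\alpha_r-\zeta_0\rfloor\in\{0,1\}$ is independent of $r$. After a half shift we may assume it is $0$. With $t_r'=p^{-\lfloor\alpha_r\rfloor}t_r$ we then have
\[
\log h=\sum_{m\ge1}\frac{z^{-m}-z^m}{m(1-p^m)}\sum_r\big(t_r'^{\,m}-(p/t_r')^m\big).
\]
The term $m=1$ strictly dominates. So $\chi=c^-(1-h)$ has a monomial leading coefficient, a contradiction.

By Lemma \ref{lemval}, $A_r>\lambda$ now holds exactly when $\lc\chi$ is proportional to $\lc F_{t_r}$. Since $\lc\chi$ has a zero, this happens for at most one $r$, and it forces $\zeta_0\equiv\pm\alpha_r$ modulo $1$. If $\val c^+\ne\val c^-$, then $\lc\chi=\lc c^\sigma$ for one sign, and its zero is some $t_r^{\pm1}$. So if all $A_r$ equal $\lambda$, then $\varepsilon=0$ and (1) holds.

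Otherwise take $\zeta_0=\alpha_r$. At $z=t_r$, both $\lc\chi$ and $\lc c^-$ vanish, but $\lc c^+$ does not. Hence $\val c^+>\val c^-$. For general $n$, only the terms with $\sigma=-1$ then survive in \eqref{eqrel}. For $r\le3$ they all vanish at $z_i=t^{i-1}t_r$, so Proposition \ref{propex} gives (2).
\end{proof}

Thus neither rational exponents nor geometric sequences of $p$ are needed for these limits to exist. The interior of the polytope $P_{II,0}$, which is excluded in \cite[Theorem 4.7]{vdBR}, falls under (2). Indeed, at $\zeta_0=\alpha_0$ we have $\val(c^+/c^-)=-2\alpha_0+\sum_{s\ge1}\min(0,\alpha_0+\alpha_s)$ on that polytope, and this is positive in its interior.

\subsection{Arbitrary $\tau$}
\begin{corollary}
For every $n$ and every real $\tau$, the form has a nondegenerate limit for
\[
\alpha=\Big(-(n-\tfrac12)\tau,\,-(n+\tfrac12)\tau,\,\tfrac\tau2,\,\tfrac\tau2,\,\tfrac{1+\tau}2,\,\tfrac{1+\tau}2\Big),\qquad \zeta_i=(i-\tfrac12)\tau .
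\]
\end{corollary}
\begin{proof}
Put $b_m=b(m\tau)$ and $b'_m=b(m\tau+\frac12)$. We use $b(2x)=2b(x)+2b(x+\frac12)-\frac14$ throughout. The sum in $\gamma_i^\sigma$ telescopes and gives
\[
\gamma_i^\sigma=b\big(\zeta_i\pm(n+\tfrac12)\tau\big)+\tfrac14-b_1 .
\]
By \eqref{eqmax}, $b(x\pm w)+b(2y)\le b(y\pm w)+b(x\pm y)$ for all $x,y,w$. Hence $\varepsilon=0$, and summing the $\beta_k$ gives $\lambda=-\sum_{m=1}^n(b_m+2b'_m)$.

For $r=0,1,2,4$, the sum $\sum_ib(\alpha_r\pm\zeta_i)$ equals, respectively,
\[
\sum_{m=0}^{2n-1}b_m,\qquad\sum_{m=1}^{2n}b_m,\qquad\sum_{m=1}^n(b_m+b_{m-1}),\qquad\sum_{m=1}^n(b'_m+b'_{m-1}).
\]
Also
\[
\sum_{i<j}b(\tau\pm\zeta_i\pm\zeta_j)=\sum_{m=1}^{2n-1}(2n-m)b_m-\sum_{m=1}^{n-1}b_{2m}-nb_1 .
\]
Substituting these in the definitions gives $A_r=\lambda$ and $A_\tau=(2n-2)\lambda$.
\end{proof}

The scale $\zeta$ need not be unique. Take $n=2$, a small $u>0$, and
\[
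\tau=3u,\qquad\alpha=(1+6u,\,6u,\,6u,\,-8u,\,-8u,\,-8u),\qquad\zeta=((s+3)u,\,su).
\]
Then \eqref{eqcrit} holds for every $s\in[5,6]$. The terms quadratic in $u$ cancel. In units of $u/2$, the linear terms are $\gamma_1^\sigma=4s+12$, $\gamma_2^\sigma=42-2s$, $A_r=\lambda=2s-45$ and $A_\tau=4s-90$.

\subsection{A measure for $\tau=\frac12$}
In the next limit, half of the variables stay on the unit circle and the others move to $|z|=|p|^{1/2}$.

\begin{corollary}
Let $n=2k$, $\tau=\frac12$ and $\alpha=(0,0,0,0,\frac12,\frac32-n)$. Write the variables as $z_1,\dots,z_k$ and $p^{1/2}w_1,\dots,p^{1/2}w_k$. Then the form has a nondegenerate limit. Suppose $f\in\cA_m(t_4)$ and $g\in\cA_{m'}(t_5)$, and that $t,t_0,t_1,t_2,q^{-m}t_4,q^{-m'}t_5$ have modulus less than $1$. Then the limit is $\int\lc f\,\lc g\,d\mu\big/\int d\mu$, where $d\mu$ is Haar measure on the unit torus times
\[
\frac{\prod_{i<j}(z_i^{\pm1}z_j^{\pm1},\,w_i^{\pm1}w_j^{\pm1};q)}{\prod_{i,j}(tz_i^{\pm1}w_j^{\pm1};q)}
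\prod_{i=1}^k\frac{(z_i^{\pm2},\,w_i^{\pm2},\,qz_i^{\pm1}/t_3;q)}{(t_0z_i^{\pm1},\,t_1z_i^{\pm1},\,t_2z_i^{\pm1},\,t_4w_i^{\pm1},\,t_5w_i^{\pm1};q)} .
\]
\end{corollary}
\begin{proof}
We have $\gamma_i^\sigma=0$ for the $z_i$ and $\gamma_i^\sigma=\frac14$ for the $w_i$. This gives $\varepsilon=0$, $A_r=\lambda=-3k/8$ and $A_\tau=-3k(4k-2)/8$, so \eqref{eqcrit} holds.

An element of $\bar V_M$ is $\prod w_i^{-M}$ times a Laurent polynomial invariant under inversions. Remove this monomial. By \eqref{eqval}, up to a factor common to both signs and independent of the shifted variable, the coefficient of the shift by $q^{\sigma/2}$ in \eqref{eqrel} is
\[
\frac{z_i^{-2\sigma}\prod_{r\le3}(1-a_rz_i^\sigma)\prod_j(1-tz_i^\sigma w_j^{\pm1})}{(1-z_i^{2\sigma})\prod_{j\ne i}(1-z_i^\sigma z_j^{\pm1})}
\qquad\text{or}\qquad
\frac{w_i^{-\sigma}\prod_{r\ge4}(1-a_rw_i^\sigma)\prod_j(1-tw_i^\sigma z_j^{\pm1})}{(1-w_i^{2\sigma})\prod_{j\ne i}(1-w_i^\sigma w_j^{\pm1})}.
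\]
The denominators of $\lc f$ and $\lc g$ change $t_4,t_5$ to $a_4,a_5$ in $d\mu$. As in Lemma \ref{lemnabla}, the product of this density with a coefficient for $\sigma=+1$ is odd under inversion of $q^{1/2}z_i$, respectively $q^{1/2}w_i$. It has no poles in the annulus crossed by the contour. So the integral annihilates \eqref{eqrel}. For real parameters and $0<q<1$ the measure is positive, so its mass is generically nonzero.
\end{proof}

This density is of the kind that Gustafson \cite{Gus} used as an auxiliary double integral in evaluating $q$-Selberg integrals. Here it arises as a limit of a single elliptic Selberg form.

\appendix
\section{Proof of Lemma \ref{lemeps}}\label{app}
Assume that the form has a limit and that $\bar C$ is nonsingular. By Lemma \ref{lemgauss},
\begin{equation}\label{eqrad}
\text{if $M\ge2d$ is even and $0\ne H\in\bar V_d$, then $\bar L(H\bar V_{M-d})\ne0$.}
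\end{equation}
We write $\tilde X_i=\lc X_i$ and $\tilde c_i^\sigma=\lc c_i^\sigma$.

\begin{lemma}\label{lemblock}
For every $i$ we have $\val c_i^+=\val c_i^-$. If $\zeta_i<\frac12$, then $\tilde c_i^++\tilde c_i^-\ne0$ at $q=1$.
\end{lemma}
\begin{proof}
The first claim is automatic for $\zeta_i\in\{0,\frac12\}$. Let $i$ lie in a block $B$ with $\zeta_B<\frac12$, and suppose that one of the claims fails. Let $\mathcal T$ be the sum of $\tilde c_i^\sigma T_i^{\sigma/2}$ over those $\sigma$ for which $\val c_i^\sigma$ is minimal.

Consider $\Phi=(\phi_0^{M-1-s}\phi_1^s)\otimes m_\nu^{(n-1)}$. Place the exponent $s$ on $X_i$, and the parts of $\nu$ in decreasing order on the other variables. Call $\Phi$ \emph{$N$-separated} if two conditions hold. First, the exponents on $B$ are at least $N$ smaller than $M$ and than all exponents on earlier blocks. Second, if $\zeta_B>0$, they are at least $N$ larger than $0$ and than all exponents on later blocks. Let $J_N$ be the span of the leading coefficients of such $\Phi(z_i;z_{\hat\imath})$.

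Putting $s$ on a variable outside $B$ raises the valuation by at least $N$ times the smallest distance between blocks. So we can fix $N$, independently of $M$, such that only terms indexed by $B$ contribute to the leading order of $\nabla\Phi$. Thus $\bar L$ kills $\Tr(\mathcal TJ_N)$, where $\Tr$ sums over the choices of $i\in B$.

We claim that $\mathcal TJ_N\supset\rho J_{N+1}$ for some nonzero rational function $\rho$. If $\mathcal T$ has only one term, then $\zeta_B>0$ and $T_i$ acts diagonally on the powers of $\tilde X_i=z_i^{-1}$, so this is clear.

Otherwise $-\tilde c_i^+/\tilde c_i^-=1$ at $q=1$. This quotient is the leading coefficient of
\[
z_i^{-2n-2}\prod_r\frac{\theta(a_rz_i)}{\theta(a_r/z_i)}\prod_{j\ne i}\frac{\theta(tz_iz_j^{\pm1})}{\theta(tz_j^{\pm1}/z_i)} .
\]
The binomials that can arise from \eqref{eqval} cannot cancel one another, so none occurs. The quotient is therefore a monomial that is trivial at $q=1$. Hence it equals $(t^{2n-2}\prod a_r)^j=q^{j(1-M)}$ for some integer $j$.

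If $\zeta_B>0$, then $\mathcal T$ multiplies $z_i^{-s}$ by $\tilde c_i^-(q^{s/2}-q^{j(1-M)-s/2})$. This is nonzero for $0<s<M-1$, which gives the claim. If $\zeta_B=0$, symmetry under $z_i\to1/z_i$ gives $\tilde c_i^-=-\tilde c_i^+$. Then $\mathcal T$ is a rational function times the Askey--Wilson divided difference. That operator maps polynomials in $\tilde X_i$ of degree at most $s$ onto those of degree less than $s$, and the claim follows again.

Finally choose $\tilde m=\lc m_\nu\in\bar V_d$ with sufficiently separated exponents, where $d$ is independent of $M$. Then $\tilde X_i^s\tilde m\bar V_{M-d}\subset J_{N+1}$ for $0\le s<|B|$. By the Vandermonde determinant, $H=\tilde m\Tr(\rho\tilde X_i^s)$ is nonzero for one such $s$. We have $H\bar V_{M-d}\subset\ker\bar L\subset\bar V_M$. For $M>d$, unique factorization gives $H\in\bar V_d$. This contradicts \eqref{eqrad}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemeps}]
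Suppose $\varepsilon>0$. By Lemma \ref{lemblock} we have $\gamma_i^+=\gamma_i^-$ for all $i$. So for some $k$, the maximum $\beta_k$ is not attained on the block of $k$.

For a block $B$ and a constant $y$, let
\[
P_B(y)=\prod_{j=1}^n\big(p^{-\zeta_B}y\,\phi_0(z_j)-\phi_1(z_j)\big)\in V_1 ,
\]
and let $G_{B,y}$ be the same product in $n-1$ variables. The term $(i,\sigma)$ of $\nabla(G_{B,y},F)$ has the coefficient
\[
\frac{c_i^\sigma P_B(y)}{\phi_0(z_i)\,(p^{-\zeta_B}y-X_i)} .
\]
For generic $y$ its valuation is a constant plus $\val c_i^\sigma+\max(\zeta_i,\zeta_B)$. By \eqref{eqmax}, this is a constant minus $\gamma_i^\sigma-b(\zeta_i\pm\zeta_B)$. Write $\tilde P_B(y)$ for the leading coefficient of $P_B(y)$ as a polynomial in $y$. It has degree $|B|$ after removing a power of $y$, and its nonzero coefficients are linearly independent elements of $\bar V_1$.

\emph{Step 1: an operator preserving degrees.}
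Let $B_0$ be the block of $k$. The dominant terms of $\nabla(G_{B_0,y},F)$ have $i\notin B_0$. The leading part therefore has the form
\[
\tilde P_{B_0}(y)\,\big(y^{-1}\cE+\cE'\big)\bar F,
\]
where $\cE$ collects the dominant terms with $\zeta_i<\zeta_k$ and $\cE'$ those with $\zeta_i>\zeta_k$. Neither operator depends on $y$. After a half shift we may assume that $\cE\ne0$. Thus
\[
\cE=\sum_{i\in I}\sum_\sigma\tilde c_i^\sigma T_i^{\sigma/2},
\]
where $I$ is a nonempty union of blocks with $\zeta_i<\zeta_k$.

The polynomial $\tilde P_{B_0}(y)$ is primitive over $\bigoplus\bar V_M$. By Gauss's lemma, $\cE$ therefore maps $\bar V_{M-1}$ to itself. Taking the lowest coefficient in $y$ gives
\begin{equation}\label{eqE}
\bar L(\ell\cdot\cE F)=0\qquad(F\in\bar V_{M-1})
\end{equation}
for a fixed nonzero $\ell\in\bar V_1$.

\emph{Step 2: its vector field vanishes at the origin.}
Put $d_i=\tilde c_i^+-\tilde c_i^-$ at $q=1$, and $v=\sum_{i\in I}d_iD_i$. Take $M\ge3$ and expand $\cE$ as in the proof of Lemma \ref{lemgauss}. We find that the $v(\bar x_j)$ are polynomials in $\bar x$, and that in the variables $\xi$,
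\[
\cE=\eta+\hbar^{1/2}\partial_v+O(\hbar).
\]
Here $\partial_v$ is the derivative along the value of $v$ at the origin. The function $\eta$ is constant, since multiplication by it preserves degrees.

Let $\ell_0$ be the lowest homogeneous part of $\ell/\bar E$, and let $\mathbb E$ be formed with $\bar C$. Equations \eqref{eqgauss} and \eqref{eqE} give $\eta\,\mathbb E[\ell_0\phi]=0$ for all $\phi$ of degree at most $1$. Since $\bar C$ is nonsingular, $\eta=0$. The next order gives $\mathbb E[\ell_0\,\partial_v\phi]=0$ for all $\phi$ of degree at most $2$. If $\partial_v\ne0$, then $\partial_v\phi$ runs over all polynomials of degree at most $1$, which is again impossible. So $v$ vanishes at the origin.

Call $h\in\bar V_2$ \emph{null} if $h/\bar E^2$ vanishes at the origin. We have shown that $\ell'v(\ell'')-\ell''v(\ell')$ is null for all $\ell',\ell''\in\bar V_1$.

\emph{Step 3: passing to one block.}
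Let $B$ be the block in $I$ with smallest $\zeta_B$. We claim that the dominant terms of $\nabla(G_{B,y},F)$ are exactly those with $i\in B$. If $\zeta_i<\zeta_B$, then $i\notin I$, so $\val c_i^\sigma$ is larger than it is on $B$. If $\zeta_i>\zeta_B$, then for $j\in B$ the definition of $I$ gives
\[
\val c_i^\sigma+\max(\zeta_i,\zeta_k)\ge\val c_j^\sigma+\zeta_k,
\]
and hence $\val c_i^\sigma+\zeta_i>\val c_j^\sigma+\zeta_B$. This proves the claim.

Scale $G=G_{B,y}$ so that the dominant terms have valuation $0$, and write $\tilde P=\tilde P_B$. Then $\bar v_G=u/\bar E$, where
\[
u=\tilde P(y)\sum_{i\in B}\frac{d_i}{y-\tilde X_i}D_i,\qquad\text{and}\qquad
\bar\chi_G=\tilde P(y)\sum_{i\in B}\frac{\tilde c_i^++\tilde c_i^-}{y-\tilde X_i}.
\]
For generic $y$ we have $\bar\chi_G\ne0$, by Lemma \ref{lemblock}.

Divide $\tilde P(y)$ by its largest power of $y$; this only rescales $G$. Then $\tilde P(y)$ is $\prod_{i\in B}(y-\tilde X_i)$ times a factor independent of $y$ and of the variables in $B$. Partial fractions give
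\[
u\big(\tilde P(y')\big)=\frac{\tilde P(y)\,v(\tilde P(y'))-\tilde P(y')\,v(\tilde P(y))}{y-y'},
\]
which is null by Step 2.

Consider the basis $\lc e_j$ of $\bar V_1$. Each of its elements is of one of three kinds.
\begin{itemize}
\item It does not involve the variables in $B$. Then $u$ kills it.
\item It is, up to sign, a coefficient of $\tilde P(y')$. Then its image is null by the last formula.
\item It is $\tilde P(0)$ times a function of variables in later blocks. Both $u$ and $v$ kill that function, so the formula at $y'=0$ shows that its image is null.
\end{itemize}
Thus $u$ maps $\bar V_1$ to null elements. Hence
\[
\bar v_G(\bar x_j)=\frac{u(\bar\ell_j)-\bar x_j\,u(\bar E)}{\bar E^2}
\]
vanishes at the origin for every $j$. By \eqref{eqC}, the nonzero linear function $\bar\chi_G/\bar E$ lies in the kernel of $\bar C$. This is a contradiction.
\end{proof}

\end{document}
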